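\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\dm}{dom}
\DeclareMathOperator{\im}{img}
\DeclareMathOperator{\spc}{spec}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\csor}{\mathbin{\widehat{\otimes}}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[The spectrum of the complex Laplacian on a product]{A short computation of the spectrum of the complex Laplacian on a product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chakrabarti's theorem that spectra of complex Laplacians add under products of arbitrary hermitian manifolds. By the binomial theorem, the product of two forms spectrally supported in intervals $I$ and $J$ is spectrally supported in $I+J$. This one fact gives the spectrum in every bidegree, the closed-range theorem for $\dbar$ on a product, and the $L^2$ K\"unneth formula.
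\end{abstract}
\maketitle

\section{Introduction}
On a product of compact hermitian manifolds, the spectrum of the complex Laplacian $\Box=\dbar\dbar^*+\dbar^*\dbar$ is found by separating variables: products of eigenforms are eigenforms, and they span a dense subspace (see \cite[pp.~103ff]{gh}, and \cite{fu} for the polydisc). A noncompact manifold need not carry any square integrable eigenform. Chakrabarti \cite{ch} showed, using tensor products of unbounded operators, that the formula for the spectrum is nevertheless the same. The purpose of this note is to show that the eigenform argument itself still works, once eigenvalues are replaced by short intervals.

For a hermitian manifold $\Omega$, let $L^2_*(\Omega)=\bigoplus L^2_{p,q}(\Omega)$ be the space of square integrable forms, graded by bidegree. We write $\sigma(\Omega)$ for the spectrum of the selfadjoint operator $\Box$ on this space (see \S\ref{sec-box}), and $\sigma_{p,q}(\Omega)$ for the spectrum of its part $\Box_{p,q}$ in $L^2_{p,q}(\Omega)$. Sums of sets are Minkowski sums, $P+Q=\{x+y\mid x\in P,\ y\in Q\}$. Manifolds are second countable, and nothing is assumed about completeness or boundaries.

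\begin{thm}[{\cite[Theorem~1.1]{ch}}]\label{thm-main}
Give the product $\Omega=\Omega_1\times\dots\times\Omega_N$ of hermitian manifolds its product metric. Then
\begin{equation}\label{eq-total}
\sigma(\Omega)=\sigma(\Omega_1)+\dots+\sigma(\Omega_N),
\end{equation}
and in each bidegree $(p,q)$,
\begin{equation}\label{eq-pq}
\sigma_{p,q}(\Omega)=\bigcup_{\substack{p_1+\dots+p_N=p\\ q_1+\dots+q_N=q}}
\bigl(\sigma_{p_1,q_1}(\Omega_1)+\dots+\sigma_{p_N,q_N}(\Omega_N)\bigr).
\end{equation}
\end{thm}

The same argument gives the application made in \cite{ch} to the $L^2$ cohomology $H^*_{L^2}=\ker(\dbar)/\im(\dbar)$. Here $\csor$ is the Hilbert tensor product.

\begin{thm}[{\cite[Theorem~1.2]{ch}}]\label{thm-kun}
If the range of $\dbar$ is closed in every $L^2_*(\Omega_j)$, then it is closed in $L^2_*(\Omega)$, and
\[ H^*_{L^2}(\Omega)\cong H^*_{L^2}(\Omega_1)\csor\cdots\csor H^*_{L^2}(\Omega_N).\]
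\end{thm}

The proof of Theorem~\ref{thm-main} in \cite{ch} has three main steps. The first is a product rule, which says that $\Box$ extends $\Box\otimes I+I\otimes\Box$. The second shows that the latter operator is essentially selfadjoint, by modelling the factors as multiplication operators and finding a core on the product measure space. The third reads off the spectrum as an essential range. Berger \cite{be} extended the theorem to Hilbert complexes, and also found the essential spectrum, which we do not consider. He takes the second step from \cite[Theorem~VIII.33]{rs}, and uses the joint functional calculus of strongly commuting operators for the third. Other accounts of the operator theory are in \cite[\S7.5]{sch} and \cite[Appendix~A]{bmp}. For versions of Theorem~\ref{thm-kun} obtained by other methods, see \cite{bl,chsh}.

We keep the product rule, and replace the other two steps by a single estimate (Lemma~\ref{lem-add}). No essential selfadjointness, joint spectral measure, semigroup or tensor product of operators is needed. The only results quoted for Theorem~\ref{thm-main}, beyond elementary facts on adjoints, distributions and product integrals, are the selfadjointness of $\Box$ and the spectral theorem for one operator.

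The ingredients are classical, and our contribution is the shortcut obtained by combining them. The description of spectral subspaces by growth of powers (Lemma~\ref{lem-powers}) goes back to Lengyel and Stone \cite{ls}; see \cite{le} and \cite[Theorem~2.1]{pp} for unbounded operators. The product rule (Lemma~\ref{lem-rule}) is \cite[Lemma~3.1]{ch}. We prove it in full, shortening the computation by the usual device of squaring $\dbar+\dbar^*$. The binomial expansion is the one used for generalized eigenvectors of derivations \cite[\S4.2]{hu} and for analytic vectors in tensor products \cite[\S X.6]{rs2}. Finally, Lemma~\ref{lem-add} is a weak form of the known fact that the spectral measure of a product vector is a convolution (see \cite{ha} for bounded operators). The weak form has a direct proof, and it is all that is needed.

\section{Preliminaries from Functional Analysis}
\subsection{Spectral subspaces}
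Let $A$ be a selfadjoint operator on a Hilbert space. The spectral theorem \cite[\S VIII.3]{rs} provides a projection-valued measure $P$ on $\rl$, whose support is $\spc(A)$, such that for real $\lambda$ and integers $n\geq1$,
\begin{equation}\label{eq-moment}
\norm{(A-\lambda)^nu}^2=\int\abs{t-\lambda}^{2n}\,dm_u(t),
\qquad\text{where } m_u(\cdot)=\norm{P(\cdot)u}^2 .
\end{equation}
The integral is finite exactly when $u\in\dm(A^n)$. For $\lambda\in\rl$ and $r\geq0$, put
\[ E(\lambda,r)=\im P([\lambda-r,\lambda+r]).\]
In particular $E(\lambda,0)=\ker(A-\lambda)$. Call a set of vectors {\em total} if its span is dense. The spaces $E(\lambda,r)$ behave like the eigenspaces of a hermitian matrix:
\begin{itemize}
\item[(E1)] $\lambda\in\spc(A)$ if and only if $E(\lambda,r)\neq\{0\}$ for every $r>0$.
\item[(E2)] $E(\lambda,r)\perp E(\mu,s)$ if $\abs{\lambda-\mu}>r+s$.
\item[(E3)] For each $r>0$, the union of the $E(\lambda,r)$ with $\lambda\in\spc(A)$ is total.
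\end{itemize}
Indeed, (E1) says that $\spc(A)$ is the support of $P$, in (E2) the two intervals are disjoint, and in (E3) countably many of the intervals cover $\spc(A)$.

\subsection{Growth of powers}
Membership in $E(\lambda,r)$ can be tested without knowing $P$.

\begin{lem}\label{lem-powers}
A vector $u$ belongs to $E(\lambda,r)$ if and only if, for every $n\geq1$,
\[ u\in\dm(A^n)\quad\text{and}\quad\norm{(A-\lambda)^nu}\leq r^n\norm{u}.\]
\end{lem}
\begin{proof}
We have $u\in E(\lambda,r)$ exactly when $m_u$ is carried by $[\lambda-r,\lambda+r]$. In that case \eqref{eq-moment} gives the stated conditions. Conversely, these conditions and \eqref{eq-moment} give
\[ m_u\{t\mid \abs{t-\lambda}\geq R\}\leq (r/R)^{2n}\norm{u}^2\]
for each $R>r$, and the right side tends to $0$ as $n\to\infty$.
\end{proof}

\section{The Complex Laplacian on a Product}
\subsection{Definitions}\label{sec-box}
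We use the same symbols for corresponding operators on different manifolds. A {\em test form} is a smooth form with compact support. The operator $\dbar$ acts in the sense of distributions, on all $f\in L^2_*$ for which $\dbar f\in L^2_*$. Equivalently $\dbar=\vartheta^*$, where $\vartheta$ is the formal adjoint of $\dbar$ with the test forms as its domain. Hence $\dbar^*=\vartheta^{**}$ is the closure of $\vartheta$, so {\em test forms are dense in $\dm(\dbar^*)$ for the graph norm}.

With the natural domain of a sum of compositions, $\Box=\dbar\dbar^*+\dbar^*\dbar$ is selfadjoint and nonnegative on every hermitian manifold (Gaffney \cite{ga}; see also \cite{bl,be}), and it is the orthogonal sum of the $\Box_{p,q}$. From now on $E(\lambda,r)$ refers to $\Box$. The corresponding space for $\Box_{p,q}$ is then $E_{p,q}(\lambda,r)=E(\lambda,r)\cap L^2_{p,q}$.

Let $D$ be the symmetric operator $\dbar+\dbar^*$ on $\dm(\dbar)\cap\dm(\dbar^*)$. Each of $\dbar$ and $\dbar^*$ maps its domain into its kernel, so $D^2$ extends $\Box$. A selfadjoint operator has no proper symmetric extension, and therefore
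\[ \Box=D^2.\]
Let $\tau$ multiply forms of degree $k$ by $(-1)^k$. This selfadjoint involution preserves $\dm(\dbar)$ and anticommutes with $\dbar$. Taking adjoints gives the same for $\dbar^*$, and hence for $D$.

\subsection{Products of forms}
For forms $f$ on $X$ and $g$ on $Y$, let $f\otimes g$ be the wedge product of their pullbacks to $X\times Y$. This operation is associative and adds bidegrees. For $L^2$ forms and the product metric,
\begin{equation}\label{eq-inner}
(f\otimes g,\phi\otimes\psi)=(f,\phi)\,(g,\psi),
\end{equation}
and the products $f\otimes g$ are total in $L^2_*(X\times Y)$. In measurable orthonormal frames, these two statements reduce to Fubini's theorem and the totality of the functions $a(x)b(y)$ in $L^2(X\times Y)$. By \eqref{eq-inner} the product is continuous, so {\em the products remain total when each factor is restricted to a total set}.

\begin{lem}\label{lem-rule}
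If $f\in\dm(\Box)$ on $X$ and $g\in\dm(\Box)$ on $Y$, then $f\otimes g\in\dm(\Box)$ and
\[ \Box(f\otimes g)=\Box f\otimes g+f\otimes\Box g.\]
\end{lem}
\begin{proof}
We claim that for $T=\dbar$ and for $T=\dbar^*$, if $f,g\in\dm(T)$, then
\begin{equation}\label{eq-leib}
f\otimes g\in\dm(T)\quad\text{and}\quad T(f\otimes g)=Tf\otimes g+\tau f\otimes Tg.
\end{equation}
For $T=\dbar$, the identity is the rule for differentiating a tensor product of distributions, read in a product chart. Its right side is in $L^2_*$, so $f\otimes g\in\dm(\dbar)$.

For $T=\dbar^*$, first let $f$ and $g$ be test forms. Then so is $f\otimes g$, and for all test forms $\phi$ on $X$ and $\psi$ on $Y$,
\begin{align*}
(\dbar^*(f\otimes g),\phi\otimes\psi)
&=(f\otimes g,\ \dbar\phi\otimes\psi+\tau\phi\otimes\dbar\psi)\\
&=(\dbar^*f\otimes g+\tau f\otimes\dbar^*g,\ \phi\otimes\psi).
\end{align*}
The $\phi\otimes\psi$ are total, so \eqref{eq-leib} holds. It extends to all $f,g\in\dm(\dbar^*)$, because test forms are dense for the graph norm, the product is continuous, and $\dbar^*$ is closed.

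Adding the two cases gives \eqref{eq-leib} for $T=D$. For $f,g\in\dm(D^2)$ we may apply it twice, and find that $f\otimes g\in\dm(D^2)$ and
\[ D^2(f\otimes g)=D^2f\otimes g+(\tau D+D\tau)f\otimes Dg+f\otimes D^2g.\]
The middle term is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
The next lemma takes the place of the statement that a product of eigenforms is an eigenform.

\begin{lem}\label{lem-add}
If $f\in E(\lambda,r)$ on $X$ and $g\in E(\mu,s)$ on $Y$, then $f\otimes g\in E(\lambda+\mu,r+s)$.
\end{lem}
\begin{proof}
Both $f$ and $g$ lie in the domain of every power of $\Box$. By Lemma~\ref{lem-rule} and induction on $n$, so does $f\otimes g$, and
\[ (\Box-\lambda-\mu)^n(f\otimes g)=\sum_{k=0}^n\binom nk(\Box-\lambda)^kf\otimes(\Box-\mu)^{n-k}g.\]
By \eqref{eq-inner} and Lemma~\ref{lem-powers}, the norm of this sum is at most
\[ \sum_{k=0}^n\binom nk r^ks^{n-k}\norm{f}\norm{g}=(r+s)^n\norm{f\otimes g}.\]
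Now apply Lemma~\ref{lem-powers} on $X\times Y$.
\end{proof}

Using the lemma $N-1$ times, we obtain for forms $f_j$ on $\Omega_j$:
\begin{equation}\label{eq-add}
f_j\in E(\lambda_j,r_j)\text{ for all }j
\quad\Longrightarrow\quad
f_1\otimes\dots\otimes f_N\in E\Bigl(\sum\lambda_j,\sum r_j\Bigr).
\end{equation}

\begin{proof}[Proof of equation \eqref{eq-pq}]
Let $S$ be the right side of \eqref{eq-pq}. It is closed, since the union is finite and addition $[0,\infty)^N\to\rl$ is a proper map.

Let $\lambda\in S$, say $\lambda=\sum\lambda_j$ with $\lambda_j\in\sigma_{p_j,q_j}(\Omega_j)$ and $\sum(p_j,q_j)=(p,q)$. Given $r>0$, use (E1) to choose nonzero $f_j\in E_{p_j,q_j}(\lambda_j,r)$. By \eqref{eq-inner} and \eqref{eq-add}, their product is a nonzero element of $E_{p,q}(\lambda,Nr)$. As $r$ is arbitrary, (E1) gives $\lambda\in\sigma_{p,q}(\Omega)$.

Conversely, let $\lambda\in\sigma_{p,q}(\Omega)$ and $r>0$, and choose a nonzero $u\in E_{p,q}(\lambda,r)$. By (E3), the products
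\[ f_1\otimes\dots\otimes f_N,\qquad f_j\in E_{p_j,q_j}(\lambda_j,r),\quad \lambda_j\in\sigma_{p_j,q_j}(\Omega_j),\]
with all bidegrees allowed, are total in $L^2_*(\Omega)$. So one of them is not orthogonal to $u$. Its bidegree must be $(p,q)$, whence $\sum\lambda_j\in S$. By \eqref{eq-add} and (E2),
\[ \Bigl|\lambda-\sum\lambda_j\Bigr|\leq(N+1)r.\]
As $r$ is arbitrary and $S$ is closed, $\lambda\in S$.
\end{proof}

\begin{proof}[Proof of equation \eqref{eq-total}]
On each manifold $\sigma$ is the union of the finitely many $\sigma_{p,q}$. Take the union of \eqref{eq-pq} over $(p,q)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-kun}}
We use two standard facts about a single hermitian manifold (see \cite[\S2]{be}). First, $\dbar$ has closed range in $L^2_*$ if and only if $\Box$ does. Second, in that case the inclusion $\ker(\Box)\subset\ker(\dbar)$ induces an isometry of $\ker(\Box)$ onto $H^*_{L^2}$.

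Being a closed operator, $\Box$ has closed range if and only if there is a $c>0$ with $\norm{\Box u}\geq c\norm{u}$ on $\dm(\Box)\cap\ker(\Box)^\perp$. By \eqref{eq-moment}, this inequality says that $P((0,c))=0$, that is, that the spectrum misses $(0,c)$. The hypothesis thus gives a $c>0$ such that each $\sigma(\Omega_j)$ lies in $\{0\}\cup[c,\infty)$. This set is stable under addition, so by \eqref{eq-total} it contains $\sigma(\Omega)$. Hence $\dbar$ has closed range on $\Omega$.

Let $K$ be the closed span of the products $f_1\otimes\dots\otimes f_N$ with $\Box f_j=0$ for all $j$. By \eqref{eq-inner}, $K$ is the Hilbert tensor product of the kernels of $\Box$ on the factors, so it remains to show that $K=\ker(\Box)$. Since $\ker(\Box)=E(0,0)$, we have $K\subset\ker(\Box)$ by \eqref{eq-add}.

The intervals $[\lambda/2,3\lambda/2]$ with rational $\lambda\geq0$ cover $[0,\infty)$. Therefore the products of forms $f_j\in E(\lambda_j,\lambda_j/2)$, $\lambda_j\geq0$, are total. By \eqref{eq-add}, such a product lies in $E(\lambda,\lambda/2)$, where $\lambda=\sum\lambda_j$. If $\lambda=0$, then every $\lambda_j$ is zero and the product belongs to $K$. If $\lambda>0$, the product is orthogonal to $\ker(\Box)$ by (E2). An element of $\ker(\Box)$ orthogonal to $K$ is thus orthogonal to a total set, and so is zero. \qed

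\end{document}
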